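\documentclass[letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bIC}{\mathbf{IC}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Pic}{Pic}
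\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rmk}[lem]{Remark}
\newtheorem*{NST}{Ng\^o Support Theorem}

\title{Intersection Cohomology of Singular Kummer Moduli Spaces\\ Via Ng\^o Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the rational Hodge structure on the intersection cohomology of the Albanese fiber $K_v$ of a moduli space of sheaves on an Abelian surface, for Mukai vectors of arbitrary divisibility. We also give its $LLV$ decomposition, which governs all locally trivial deformations. Generalized Kummer varieties and O'Grady's sixfold are the cases with a symplectic resolution.
\end{abstract}

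\tableofcontents

\section{Introduction}

The Hodge structure of a generalized Kummer variety was computed by G\"ottsche and Soergel \cite{GS}. For O'Grady's sixfold, the Hodge numbers are due to Mongardi, Rapagnetta, and Sacc\`a \cite{MRS} and the Hodge structure to Green, Kim, Laza, and Robles \cite{GKLR}. Wu \cite{Wu} recovered both on a Lagrangian model using the Ng\^o strings of \cite{dCRS}, and Floccari \cite{Fl} described the Chow motive.

These varieties begin a series with two parameters. Let $v=mw$ be a Mukai vector on an Abelian surface $A$, with $w$ primitive and $w^2=2k>0$. For a general polarization, the Albanese fiber $K_v$ of the moduli space of semi-stable sheaves is a symplectic variety of dimension $2m^2k-2$. It is of Kummer type if $m=1$, it is resolved by an $OG6$ manifold if $(m,k)=(2,1)$, and otherwise it has no symplectic resolution \cite{PR1}. Our main result, Theorem \ref{main}, gives the Hodge structure on its intersection cohomology for every $A$ and every $(m,k)$:
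\[
IH(K_v)=\bigoplus_{\kappa\in\Gamma(m,k)}\sI_{\,m/o(\kappa),\ o(\kappa)^2k/l(\kappa)} .
\]
Here $\Gamma(m,k)\simeq(\bbZ/m)^4\times(\bbZ/mk)^4$, the integers $o(\kappa)$ and $l(\kappa)$ are elementary invariants of $\kappa$, and the $\sI_{m,k}$ are explicit tensor expressions in $H^*(A)$; see Section \ref{notation}. The main theorem of \cite{Wu} amounts to the case $(m,k)=(2,1)$.

The closest earlier result for large $m$ is due to Davison, Hennecart, Kinjo, Schiffmann, and Vasserot \cite{DHKSV}. They prove $\chi$-independence of BPS cohomology, obtained independently by Groechenig, Wyss, and Ziegler, and deduce the intersection Hodge polynomial of the full moduli space $M_v$ when $v$ has rank zero. This accounts for the summand $\kappa=0$ above. The other $m^8k^4-1$ summands do not appear in $IH(M_v)$, and computing them is the main work of this paper. Our proof does not use the theorem of \cite{DHKSV}.

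As in \cite{dCRS,Wu}, we compare a singular Lagrangian fibration with smooth ones through the irreducible components of the fibers. The difference is that the smooth fibrations now live on cyclic covers of $A$. In Section \ref{components} we describe the components over an arbitrary curve, and in Section \ref{top} we match their monodromy on the two sides. The Ng\^o Support Theorem, together with the structure theorem of \cite{DHS}, turns this into an identity of Hodge modules (Proposition \ref{endoscopy}). A monodromy argument then carries the resulting formula to all $K_v$.

The identity is modeled on the endoscopic decompositions of Ng\^o \cite{Ngo} and Maulik--Shen \cite{MS1} for Higgs bundles. Polytopes were used to index components of the global nilpotent cone by Bozec \cite{Bo} (see also \cite{Se}), and equivariant lattice point counts in zonotopes were applied to Ng\^o strings over reduced curves by Mauri, Migliorini, and Pagaria \cite{MMP}. Our last step builds on ideas of Felisetti--Shen--Yin \cite{FSY} and Tighe \cite{Ti}.

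\section{Preliminaries}

\subsection{Notation}\label{notation}

We work over $\bbC$. Hodge modules and Hodge structures have coefficients in a cyclotomic field $E$ containing the values of the characters in use. We write $\langle j\rangle=[-2j](-j)$. If $Y$ has dimension $2d$, then $\bIC_Y=IC_Y(d)$ is its perverse intersection complex normalized to weight zero, and $IH(Y)$ is the hypercohomology of $\bIC_Y$. Ordinary cohomology of compact manifolds is centered at degree zero in the same way when it is compared with $IH$. Symmetric powers follow the Koszul sign rule, and $\mathrm T$ denotes the tensor algebra.

Let $U,W,W'$ be the vector and half-spin representations of $\Spin(8)\subset\Spin(9)$, with $W,W'$ odd. Put $\sH=U+W$ and $\sG=(U+W)(U+W')$. We define $\sk_n$ and $\sI_{m,k}$ by
\begin{align}
1+\sH\sum_{n\ge1}\sk_n t^n&=\Sym\Big(\sH\sum_{j\ge1}t^j\Big),\label{defk}\\
\Big(1-\sG\sum_{m\ge1}\sI_{m,k}\,t^m\Big)^{-1}&=\Sym\Big(\sG\sum_{m\ge1}\sk_{m^2k}\,t^m\Big).\label{defI}
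\end{align}
For instance $\sk_1=1$, $\sk_2=U+1$ and $\sI_{1,k}=\sk_k$. A priori these are quotients of characters of the common maximal torus of the two groups. They will turn out to be representations of $\Spin(9)$.

We view $\Spin(9)$ as the spin group of $\bbC^7\oplus\bbU$, where $\bbU\subset U$ is a hyperbolic plane. Representations are graded by the element $\bh\in\so(\bbU)$ with eigenvalues $\pm2$ on $\bbU$. The spin representation $W\oplus W'$ has degrees $\pm1$, and $\sG$ is the centered exterior algebra of its part of degree $1$. We use two specializations. Both keep a full maximal torus, so they lose no information about characters.
\begin{enumerate}
\item[(S1)] If $A$ is a complex $2$-torus, restrict to $SL(H^1(A))=\Spin(6)$ and keep the grading. Then $U=H^{ev}(A)$, $W=H^{odd}(A)$, $W'=H^{odd}(\hat A)$ and $\sG=H^*(A\times\hat A)$.
\item[(S2)] If $A$ is an Abelian surface with Hodge group $Sp_4$, restrict to $Sp_4\times SL_2\times SL_2=\Spin(5)\times\Spin(4)$. The tori of the two factors $SL_2$ turn a representation into a bigraded Hodge structure. Then $\sG=H^*(\hat A)\otimes H^*(A)$, bigraded by the degrees in the two factors.
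\end{enumerate}

Finally, for $\kappa=(\kappa',\kappa'')\in(\bbQ/\bbZ)^4\times(\bbQ/\bbZ)^4$, let $o(\kappa)$ be the order of $(\kappa',k\kappa'')$, and put
\[
\Gamma(m,k)=\{\kappa \mid o(\kappa)\text{ divides }m\}.
\]
Lift $\kappa$ to $\bbQ^4\times\bbQ^4$, and let $l(\kappa)$ be the least $l>0$ such that $l\kappa'$, $l\kappa''$ and $l\,(\kappa'\cdot\kappa'')$ are integral. It is independent of the lift and divides $o(\kappa)^2k$.

\subsection{The Ng\^o Support Theorem}

Let $f\colon Y\to B$ be projective of pure relative dimension $d$, and let $P\to B$ be a smooth commutative group scheme of relative dimension $d$ with connected fibers. Following \cite[Definition 1.1]{dCFFM}, the triple $(Y,B,P)$ is a \emph{Ng\^o fibration} if:
\begin{enumerate}
\item[(a)] $P$ acts on $Y$ with affine stabilizers and has polarizable Tate module;
\item[(b)] for each subvariety $Z\subset B$, the affine part of the general fiber of $P|_Z$ has dimension $\delta_Z\le\operatorname{codim}Z$;
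\item[(c)] $Rf_*IC_Y[-\dim Y]$ has no cohomology sheaves above degree $2d$.
\end{enumerate}
We only need the case $\dim B=d$. The following form of Ng\^o's theorem is \cite[Proposition 1.2]{dCFFM}; it rests on \cite{Ngo,dCRS,MS2}.

\begin{NST}
For a Ng\^o fibration with $\dim B=d$, the complex of Hodge modules $Rf_*\bIC_Y$ is a finite direct sum of \emph{strings}
\[
\mathscr I(Z,L)=\bigoplus_{i=0}^{2g}IC_Z(\wedge^i\Lambda_Z\otimes L)(g)[g-i].
\]
Here $g=\dim Z=d-\delta_Z$, the local system $\Lambda_Z$ is $H^1$ of the Abelian part of $P$ on a dense open subset of $Z$, and $L$ is a polarizable variation of Hodge structure of weight zero.
\end{NST}

If a finite cyclic group acts on $(Y,B,P)$, the decomposition can be chosen equivariant. To see this, apply the theorem to the quotient of $(Y,B,P)\times\mathbb G_m$ by the diagonal action.

\subsection{The Varieties $M_m$, $K_m$, $N_{\beta'}$ and $B$}\label{varieties}

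Until Section \ref{deform}, $A$ is a very general Abelian surface with a polarization $\theta$ of type $(1,k)$. Thus $NS(A)=\bbZ\theta$, and every integral curve on $A$ has geometric genus at least two. Let $B_m$ be the variety of effective divisors of class $m\theta$. It is smooth of dimension $m^2k+1$. The monoid $B=\bigsqcup_{m\ge0}B_m$ has finite addition maps, and products of complexes on $B$ are taken by convolution.

Let $\fM_m$ be the stack of semi-stable sheaves with Mukai vector $(0,m\theta,0)$, let $p\colon\fM_m\to M_m$ be its good moduli space, and let $f\colon M_m\to B_m$ be the Fitting support morphism. Choose splittings of $\Pic(A)\to NS(A)$ and $\Pic(\hat A)\to NS(\hat A)$. The determinants of a sheaf and of its Fourier--Mukai transform then define additive invariants $d(\cF)\in\hat A$ and $s(\cF)\in A$. We normalize the sign so that $s(\cO_x)=x$. The map $d$ factors through $B$, and $K_m\subset M_m$ denotes the fiber of $(d,s)$ over zero.

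We recall how these invariants move. For $\cF$ one-dimensional of class $\beta$, translation by $x\in A$ changes $d$ by $\pm\phi_\beta(x)$ and $s$ by $\pm\chi(\cF)x$. For any $\cF$, tensoring by $\hat A$ changes $s$ by the homomorphism $\hat A\to A$ which on $H_1$ is
\[
\pm c_1(\cF)\wedge\colon H^1(A,\bbZ)\to H^3(A,\bbZ)=H_1(A,\bbZ).
\]

Let $\gamma$ be a character of $H_1(A,\bbZ)$ of finite order $r$, with local system $\bbL_\gamma$. Let $\pi\colon A'\to A$ be the associated cyclic cover, and identify its group $G$ with $\mu_r$ through $\gamma$. Define $B'$ as above for $A'$. Push-forward of divisors is a finite $G$-invariant map $B'\to B$, also written $\pi$. For an effective class $\beta'$ on $A'$, let $f\colon N_{\beta'}\to B'$ be the moduli space with Mukai vector $(0,\beta',1)$. It is smooth and projective. The complexes to be compared are
\[
\sK^\gamma=\bigoplus_{m\ge1}Rf_*(\bIC_{M_m}\otimes s^*\bbL_\gamma),\qquad
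\sN^\gamma=\bigoplus_{\beta'>0}\big(\pi_*Rf_*\bIC_{N_{\beta'}}\big)^G .
\]

\begin{lem}\label{isogeny}
A class $\beta\in NS(A)$ is of the form $\pi_*\beta'$ if and only if $\gamma$ is trivial on $\beta\wedge H^1(A,\bbZ)$. In that case $\beta'=\pi^*\beta/r$.
\end{lem}
\begin{proof}
Choose a basis of $H_1(A,\bbZ)$ such that $H_1(A',\bbZ)=\langle re_1,e_2,e_3,e_4\rangle$. The triviality of $\gamma$ and the divisibility of $\pi^*\beta$ by $r$ both say that $r\mid\beta(e_a,e_b)$ for $a,b\geq2$. Now use $\pi^*\pi_*=r$ and $\pi_*\pi^*=r$.
\end{proof}

We use the following theorem of Davison, Hennecart, and Schlegel Mejia \cite[\S1.2]{DHS}, in its Verdier dual form; see also \cite[(1.1), (1.2)]{DHKSV}. It applies because the Euler form is negative on all pairs of nonzero one-dimensional sheaves on $A$. There is a pure Hodge module $\mathscr B$ on $\bigsqcup_{m\ge1} M_m$ such that, for convolution along direct sum,
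\begin{equation}\label{DHS}
\bigoplus_{m\ge0}Rp_!\bbQ_{\fM_m}\langle-m^2k\rangle\simeq\Sym\Big(\bigoplus_{j\ge0}\mathscr B\langle-j\rangle\Big),\qquad
\Sym(\mathscr B)\simeq\mathrm T\Big(\bigoplus_{m\ge1}\bIC_{M_m}\Big).
\end{equation}

\section{Irreducible Components}\label{components}

This section applies to both $A$ and $A'$. Fix distinct integral curves $C_i$, indexed by a finite set $X$, with normalizations $\widetilde C_i$. All sheaves are set-theoretically supported on $\bigcup C_i$, and all stacks are reduced. A \emph{top component} of a stack of sheaves of class $\beta$ is an irreducible component of dimension $\beta^2/2$.

Let $e_i$ be the order of $\gamma$ on $H_1(\widetilde C_i,\bbZ)$, and put $\bbL_i=H^0(\widetilde C_i,\bbL_\gamma^{e_i})$. The line $\bbL_i^{r/e_i}$ is canonically trivial. The curve $\pi^{-1}(C_i)$ has $r/e_i$ components. They are numerically equivalent, and each such component $C_i'$ satisfies $\pi_*C_i'=e_iC_i$. Hence
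\begin{equation}\label{div}
C_i'\cdot C_j'=\frac{e_ie_j}{r}\,C_i\cdot C_j,\qquad \frac r{e_i}\ \Big|\ e_j\,C_i\cdot C_j,\qquad \frac r{e_i}\ \Big|\ \frac{C_i^2}{2}.
\end{equation}
For the last claim, note that $C_i$ lifts birationally to a curve $C''$ on the cover of degree $r/e_i$ defined by $\gamma^{e_i}$. Then $C_i^2=(r/e_i)C''^2$, and $C''^2$ is even.

A \emph{column} is a triple $a=(i_a,h_a,x_a)\in X\times\bbZ_{>0}\times\bbZ$, and $h_a$ is its \emph{height}. A \emph{label} is a finite multiset $I$ of columns. Its support is $[I]=\sum h_aC_{i_a}$, and we set
\[
\omega_{ab}=\min(h_a,h_b)\,C_{i_a}\cdot C_{i_b}>0,\qquad
\chi(I)=\sum_{a\in I}x_a-\sum_{\{a,b\}\subset I}\omega_{ab},\qquad
x_i(I)=\sum_{i_a=i}x_a .
\]
The slope of $I$ is $\chi(I)/([I]\cdot\theta)$. We call $I$ \emph{semi-stable} if no nonempty sub-multiset has smaller slope. We call it \emph{admissible} if each column $a$ has multiplicity divisible by $e_{i_a}$. The following proposition collects what we prove in this section.

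\begin{prop}\label{summary}
The stack of semi-stable sheaves with Fitting support $C=\sum m_iC_i$ and Euler characteristic $\chi$ has dimension at most $C^2/2$. Its top components $\Lambda_I$ are indexed by the semi-stable labels with $[I]=C$ and $\chi(I)=\chi$.

The local system $s^*\bbL_\gamma$ is generically trivial on $\Lambda_I$ if and only if $I$ is admissible. In that case its line of generic flat sections is $\bigotimes_i\bbL_i^{x_i(I)/e_i}$. These identifications are compatible with monodromy in families of curves, after shrinking the base.
\end{prop}

\subsection{Irreducible Components of the Stack of Pure Sheaves}

\begin{lem}\label{dvr}
Let $0\to N'\to N\to N''\to0$ be an exact sequence of finite length modules, of types $\lambda',\lambda,\mu$, over a discrete valuation ring $R$ with uniformizer $y$. Then $\lambda\le\lambda'+\mu$ in the dominance order. If equality holds and $N=\bigoplus_h(R/y^{\lambda_h})u_h$, then $N'$ is generated by the elements $y^{\mu_h}u_h$.
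\end{lem}
\begin{proof}
Let $Q=y^aN\cap N'$. Multiplication by $y^b$ induces a surjection $y^aN''=y^aN/Q\to y^{a+b}N/y^bQ$. Hence
\[
\len y^{a+b}N\le\len y^aN''+\len y^bN',
\]
and equality forces $y^aN\cap\ker y^b\subset N'$. Take $a=\mu_h$ and $b=\lambda'_h$. The right side is $\sum_{u\le h}(\mu_u+\lambda'_u-a-b)$, and the left side is at least $\sum_{u\le h}(\lambda_u-a-b)$. This proves the first claim. If $\lambda=\lambda'+\mu$, the two sides are equal, so $y^{\mu_h}u_h\in N'$. These elements generate $N'$ by comparison of lengths.
\end{proof}

Let $\lambda^i$ be the type of a sheaf $\cF$ at the generic point of $C_i$. The \emph{type} of $\cF$ is the collection $n_{ih}=\lambda^i_h-\lambda^i_{h+1}$. Types with the same support are ordered by dominance. Let $\fP_n$ be the stack of pure sheaves of type $n$.

Suppose that $0\le\nu_{ih}\le n_{ih}$ for all $i,h$; we write $\nu\subset n$. By Lemma \ref{dvr}, each $\cF\in\fP_n$ has a unique subsheaf $\cF^\nu$ of type $n-\nu$ whose quotient $\cF_\nu$ is pure of type $\nu$. More generally, suppose that a descending filtration of $\cF$ has pure quotients of types $n^1,\dots,n^t$. Then
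\begin{equation}\label{maxtype}
n\le n^1+\dots+n^t,\quad\text{with equality only if the filtration is }\big(\cF^{n^1+\dots+n^j}\big)_j .
\end{equation}

A label $I$ has type $n$ if it has $n_{ih}$ columns of the form $(i,h,*)$. Let $I(\nu)\subset I$ consist, for each $(i,h)$, of the $\nu_{ih}$ such columns with the smallest entries $x_a$. We say that $\cF\in\fP_n$ \emph{has label} $I$ if $\chi(\cF_\nu)=\chi(I(\nu))$ for all $\nu\subset n$. The values along one maximal chain of $\nu$'s already determine $I$. We say that $\cF$ is \emph{diagonal} at a point if it is locally of the form $\bigoplus_h\cO_{D_h}$, where $D_h=\sum_i\lambda^i_hC_i$.

\begin{prop}\label{pure}
The stack $\fP_n$ has dimension at most $[\cF]^2/2$. The general sheaf of a top component has a label and is diagonal at the singular points of $\bigcup C_i$. This gives a bijection between top components and labels of type $n$.
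\end{prop}
\begin{proof}
We use induction on the largest height, the case $n=0$ being trivial. Let $D=D_1$, and let $n^-$ be the type $n^-_{ih}=n_{i,h+1}$. For an integer $q$, put $\cL=\cO_D(-q\theta)$ and $c_i=\chi(\cO_{C_i}(-q\theta))$.

\emph{Step 1: removing a line bundle.} Every $\cF\in\fP_n$ is an $\cO_D$-module. Consider the stack $\mathfrak E$ of exact sequences of $\cO_D$-modules
\[
0\to\cL\to\cF\to\cG\to0,\qquad\cF\in\fP_n .
\]
As $D$ is Gorenstein, such a sequence splits locally wherever $\cG$ is pure. In particular $\cG$ has type $n^-$. Let $\mathfrak G$ be the stack of $\cO_D$-modules of type $n^-$. By duality, $\Ext^j_D(\cG,\cL)=H^{1-j}(\cG(q\theta+D))^\vee$. Hence $\mathfrak E$ is open in a vector bundle stack over $\mathfrak G$ of rank $\chi(\cG(q\theta))+D\cdot[\cG]$.

On the other hand, let $\mathcal Y\subset\fP_n$ be irreducible, locally closed and of finite type. For $q\gg0$, the stack $\mathfrak E|_{\mathcal Y}$ is open and fiberwise dense in a vector bundle over $\mathcal Y$ of rank $\chi(\cF(q\theta))$. Since $\chi(\cO_D)=-D^2/2$, we obtain
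\begin{equation}\label{dimineq}
\dim\mathcal Y-[\cF]^2/2\le\dim\mathfrak G-[\cG]^2/2 .
\end{equation}

\emph{Step 2: the components of $\mathfrak G$.} Let $T\subset\cG$ be the maximal zero-dimensional subsheaf, and let $\cP=\cG/T\in\fP_{n^-}$. On the surface we have $\Ext^2(\cP,T)=\Hom(T,\cP)^\vee=0$ and $\chi(\cP,T)=0$. So the extensions of $\cP$ by $T$ form a vector bundle stack of rank zero over the stack of pairs $(T,\cP)$.

The stack of sheaves of length $j$ supported at a fixed point is irreducible of dimension $-1$, with curvilinear general member \cite{Ba}. Thus the stack of the sheaves $T$ has dimension at most zero, and its top components are indexed by tuples of partitions $\rho=(\rho^i)$. The general member has one summand $\cO/(z,y^j)$ for each part $j$ of $\rho^i$. It is supported at a general point of $C_i$, where $y$ is an equation of $C_i$ and $z$ is a transverse coordinate. By induction and \eqref{dimineq}, the dimension bound follows.

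Write $\lambda=\lambda^i$. At one of these points, $\cP=\bigoplus_{h\ge2}\cO/y^{\lambda_h}$. A general extension has generators $t,u_2,u_3,\dots$ and relations $zt=y^jt=0$ and $y^{\lambda_h}u_h=\varepsilon_ht$, with units $\varepsilon_h$. Subtracting multiples of $u_2$ from the other $u_h$ gives
\[
\cG\simeq\cO/y^{\lambda_2}(z,y^j)\ \oplus\ \bigoplus_{h\ge3}\cO/y^{\lambda_h}.
\]
This is an $\cO_D$-module exactly when $j\le n_{i1}$. The top components of $\mathfrak G$ are therefore indexed by pairs $(\rho,I^-)$, where the parts of $\rho^i$ are at most $n_{i1}$ and $I^-$ is a label of type $n^-$.

\emph{Step 3: the general extension.} Take $\cG$ general in the component $(\rho,I^-)$, and take a general extension $\cF$ of $\cG$ by $\cL$ on $D$. Away from the support of $T$ we have $\cF\simeq\cL\oplus\cP$ locally. So $\cF$ is diagonal at the singular points of $\bigcup C_i$.

At a point of the support of $T$, the local Ext module is the cyclic module dual to $T$, and $\Ext^1_D(\cG,\cL)$ surjects onto it. The extension is pure exactly when its local class is a generator, and all generators give isomorphic pairs $\cL\subset\cF$. Hence $\cF$ is locally the submodule of $\bigoplus_h(\cO[z^{-1}]/y^{\lambda_h})u_h$ generated by
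\[
u_1,\qquad u_2+z^{-1}y^{\,n_{i1}-j}u_1,\qquad u_3,\ u_4,\ \dots,
\]
with $\cL=\cO u_1$. Indeed, this submodule is a pure extension of $\cG$ by $\cL$.

For $\nu\subset n$, the image of $\cL$ in $\cF_\nu$ is $\cO_{D_\nu}(-q\theta)$, where $D_\nu=\sum_{i,h}\nu_{ih}C_i$. The cokernel is an extension of $\cP_{\nu^-}$ by a zero-dimensional sheaf supported on the support of $T$. In the local model this sheaf has length $\max(0,\nu_{i1}-n_{i1}+j)$. Therefore
\[
\chi(\cF_\nu)=\chi(\cO_{D_\nu}(-q\theta))+\chi(\cP_{\nu^-})+\sum_i\sum_{j\in\rho^i}\max(0,\nu_{i1}-n_{i1}+j).
\]
Lowering all heights by one lowers $\omega_{ab}$ by $C_{i_a}\cdot C_{i_b}$. So this formula says that $\cF$ has the label $I$ consisting of the columns
\begin{equation}\label{recursion}
\begin{aligned}
&(i,\,h+1,\,x+c_i)&&\text{for }(i,h,x)\in I^-,\\
&\big(i,\,1,\,c_i+\#\{j\in\rho^i\mid j>n_{i1}-u\}\big)&&\text{for }1\le u\le n_{i1}.
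\end{aligned}
\end{equation}
For a given $I$ and $q\gg0$, exactly one pair $(\rho,I^-)$ produces $I$.

By Step 1, each top component of $\fP_n$ is, for $q\gg0$, dominated by the irreducible part of $\mathfrak E$ over a top component of $\mathfrak G$. Its general sheaf thus has a label, and the label determines the component.

\emph{Step 4: every label occurs.} Given $I$, Step 3 provides a sheaf $\cF$ with label $I$ which is diagonal at the singular points. A maximal chain of $\nu$'s filters $\cF$ with one quotient for each column $a$, namely a vector bundle of rank $h_a$ on $C_{i_a}$.

Consider the stack of all filtered sheaves with quotients of this kind and with the same Euler characteristics. The stack of bundles of rank $h$ on $C_i$ is smooth of dimension $(hC_i)^2/2$. Over any base, a stack of extensions is locally the zero locus defined by a three-term complex computing $R\Hom$. It therefore adds at least $-\chi(\cdot,\cdot)$, the intersection number of the supports, to the local dimension. So every component of our stack has dimension at least $[I]^2/2$.

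By \eqref{maxtype}, the locus of type $n$ is open, and the filtration there is the canonical one. This locus contains $\cF$, so it yields a top component of $\fP_n$. The label of that component agrees with $I$ along a maximal chain, and hence equals $I$.
\end{proof}

We write $\Lambda_I$ for the component with label $I$.

\subsection{Semi-stable Components}

For labels $I_1,\dots,I_t$, let $I_1*\dots*I_t$ be their union, with the entry $x_a$ of each $a\in I_j$ increased by $\sum_{b\in I_1\cup\dots\cup I_{j-1}}\omega_{ab}$.

Every label is uniquely of this form with the $I_j$ semi-stable of strictly increasing slopes. Indeed, $\chi$ is submodular, so there is a largest subset $I_1$ of minimal slope, and we repeat with the shifted complement. Conversely, in any such product a subset $J$ satisfies $\chi(J)\ge\sum_j\chi(J\cap I_j)$, where the terms use the unshifted entries. This forces $I_1$ to be the largest subset of minimal slope.

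\begin{lem}\label{stability}
The general sheaf in $\Lambda_I$ is semi-stable if and only if $I$ is semi-stable.
\end{lem}
\begin{proof}
We use induction on the degree of the support $C$. Consider the stack of pure sheaves with support $C$. Each Harder--Narasimhan stratum is an iterated vector bundle stack over the product of the stacks of its factors, because the relevant $\Ext^2$ groups are dual to vanishing $\Hom$ groups. The ranks are the intersection numbers of the supports.

By induction, the generically unstable top components thus correspond bijectively to sequences $I_1,\dots,I_t$, with $t\geq 2$, of semi-stable labels of increasing slopes. Equivalently, they correspond to unstable labels $J=I_1*\dots*I_t$. Let $\Phi(J)$ be the label of the component attached to $J$. We must show that $\Phi(J)=J$.

By \eqref{maxtype}, the type of $\Phi(J)$ is at most that of $J$. Suppose that the types agree. Then the Harder--Narasimhan filtration of the general $\cF\in\Lambda_{\Phi(J)}$ consists of subsheaves $\cF^\nu$. If $\cF$ has label $I$, then $\cF^\nu/\cF^{\nu+\nu'}$ has as label the columns of $I(\nu+\nu')\setminus I(\nu)$, with entries lowered by $\sum_{b\in I(\nu)}\omega_{ab}$. This follows at once from the definition. Hence $\Phi(J)=J$ in this case.

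Now let $J$ be unstable. Some $J(\nu)$ has smaller slope than $J$, so $\cF_\nu$ destabilizes the general $\cF\in\Lambda_J$. Thus $J=\Phi(J')$ for an unstable $J'$. Either $J'=J$, or $J'$ has strictly larger type. There are finitely many types, so by descending induction the second case gives $J=\Phi(J')=J'$, a contradiction.
\end{proof}

\subsection{Monodromy of Irreducible Components}

\begin{proof}[Proof of Proposition \ref{summary}]
It remains to study $s^*\bbL_\gamma$ on $\Lambda_I$, for an arbitrary label $I$. We follow the induction in Proposition \ref{pure}, with $q\gg0$ divisible by $r$.

Up to smooth maps with connected fibers and passage to dense open subsets, $\Lambda_I$ is the product of $\Lambda_{I^-}$ with symmetric powers of the curves $\widetilde C_i$. The latter record the support of $T$. On this model
\[
s(\cF)=s(\cL)+s(\cP)+\sum j\cdot(\text{point carrying the part }j).
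\]
So $s^*\bbL_\gamma$ is generically trivial if and only if $I^-$ is admissible and $e_i$ divides every part of $\rho^i$. Since $q\gg0$, the part $n_{i1}$ occurs whenever it is positive. By \eqref{recursion}, these conditions together say that $I$ is admissible.

In that case the line of flat sections is
\[
(\bbL_\gamma)_{s(\cL)}\otimes\bigotimes_i\bbL_i^{(x_i(I^-)+|\rho^i|)/e_i}.
\]
We have $x_i(I)=x_i(I^-)+|\rho^i|+\lambda^i_1c_i$. Moreover $e_i\mid\lambda^i_1$, and $(r/e_i)\mid c_i$ by \eqref{div}. So the second factor is canonically $\bigotimes_i\bbL_i^{x_i(I)/e_i}$.

The point $s(\cL)=s(\cO(-q\theta))-s(\cO(-q\theta-D))$ depends only on $\cO(D)\in\Pic(A)$. The class $q\theta+D$ lies in $\pi_*NS(A')$. By Lemma \ref{isogeny}, the pull-back of $\bbL_\gamma$ to this component of $\Pic(A)$ is trivial. We fix a trivialization for each numerical class, and this removes the first factor.

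Only finitely many semi-stable labels have given support and Euler characteristic. The constructions above can therefore be carried out simultaneously over an \'etale cover of a dense open subset of any family of curves. They commute with renumbering the $C_i$. This gives the compatibility with monodromy.
\end{proof}

\section{The Top Degree Direct Image Sheaves}\label{top}

Let $\sR^\gamma$ be the sheaf on $B$ which equals $R^{2m^2k}(f\circ p)_!\,s^*\bbL_\gamma$ on $B_m$. Let $\sR'$ be the sheaf $\bigoplus_{\beta'>0}R^{\beta'^2+2}f_*E_{N_{\beta'}}$ on $B'$. Their stalks are described by Proposition \ref{summary}, with $\chi=0$ on $A$ and with $\chi=1$ and the trivial character on $A'$. We compare them by counting lattice points.

Let $J$ be a finite set, with positive integers $\ell_c$ and $W_{cc'}=W_{c'c}$ such that $\ell_c\mid W_{cc'}$. For $S\subset J$, put $W(S)=\sum_{\{c,c'\}\subset S}W_{cc'}$. Let $T(S)$ be the sum, over the trees with vertex set $S$, of the product of the edge weights $W_{cc'}$. With $\epsilon_c$ the standard basis of $\mathbb R^J$, consider the lattice $\mathbb Y=\bigoplus\ell_c\bbZ\epsilon_c$ and the zonotope
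\[
\mathcal Z=\sum_{\{c,c'\}}W_{cc'}[\epsilon_c,\epsilon_{c'}]
=\Big\{y\ \Big|\ \sum_{c\in S}y_c\ge W(S)\text{ for all }S,\text{ with equality for }S=J\Big\}.
\]

\begin{lem}\label{lattice}
\begin{enumerate}
\item Let $\psi$ be a character of $\mathbb Y$ which is trivial on all $W_{cc'}\epsilon_c$. Put $\zeta_c=\psi(\ell_c\epsilon_c)$ and $z(S)=\#\{\xi\in\bbC^*\mid\xi^{\ell_c}=\zeta_c\text{ for all }c\in S\}$. Then
\[
\sum_{y\in\mathcal Z\cap\mathbb Y}\psi(y)=\sum_{J=S_1\sqcup\dots\sqcup S_t}\ \prod_{u=1}^t\frac{z(S_u)\,T(S_u)}{\prod_{c\in S_u}\ell_c},
\]
where the sum is over set partitions.
\item Let $\delta$ have positive coordinates with sum $1$. Then $\mathcal Z+\delta$ contains $T(J)/\prod\ell_c$ points of $\mathbb Y$ if $\gcd(\ell_c)=1$, and none otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
By the Shephard--Stanley decomposition \cite{St}, $\mathcal Z$ is a disjoint union of half-open parallelepipeds indexed by the forests on $J$. Each is spanned by the vectors $W_{cc'}(\epsilon_c-\epsilon_{c'})$ of its edges, and its vertices lie in $\ker\psi$.

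For a tree on $S$, these vectors span a sublattice of $\mathbb Y_S^0=\{y\in\mathbb Y\cap\mathbb R^S\mid\sum y_c=0\}$ of index
\[
\gcd(\ell_c\mid c\in S)\cdot\prod_{\text{edges}}W_{cc'}\Big/\prod_{c\in S}\ell_c .
\]
The sum of $\psi$ over the quotient equals this index if $\psi$ is trivial on $\mathbb Y^0_S$, and vanishes otherwise. In the first case $z(S)=\gcd(\ell_c\mid c\in S)$, and in the second $z(S)=0$. This proves (1).

In (2), the hyperplane $\sum y_c=W(J)+1$ meets $\mathbb Y$ exactly when $\gcd(\ell_c)=1$. The boundary of $\mathcal Z+\delta$ has no integral points, so we may replace $\delta$ by a general nearby vector. Each parallelepiped of a spanning tree then contains as many lattice points as its index, and the others contain none.
\end{proof}

\begin{prop}\label{topdegree}
On a dense open subset of any subvariety $Z\subset B_m$, the sheaves $\sR^\gamma$ and $\Sym\big((\pi_*\sR')^G\big)$ are isomorphic local systems with finite monodromy.
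\end{prop}
\begin{proof}
Shrink $Z$, and fix $C\in Z$ and $\tau\in\pi_1(Z,C)$. Let $X$ and $X'$ be the sets of components of $C$ and of $\pi^{-1}(C)$. Then $\tau$ acts on $X$, on the lines $\bbL_i$, and $G$-equivariantly on $X'$. It preserves the $e_i$ and the numerical classes. By Proposition \ref{summary} both monodromies are finite, so it suffices to compare traces.

We form generating series over the $\tau$-invariant divisors supported on $C$, using variables $t_i$ with $t_i=t_{\tau i}$. Only the coefficients of divisors $\le C$ matter.

\emph{The first series.} An admissible label is a multiset of packets. A packet consists of $e_i$ copies of a column $(i,h,x)$ and carries the line $\bbL_i^x$. We expand the trace on the span of such multisets using $\det(1-\tau)^{-1}=\exp\sum_j\tr(\tau^j)/j$.

Call $c=(j_c,i_c,h_c)$ a \emph{cycle} if $\tau^{j_c}i_c=i_c$. Put $\ell_c=j_ce_{i_c}$, and let $\zeta_c$ be the eigenvalue of $\tau^{j_c}$ on $\bbL_{i_c}$. The series for $\sR^\gamma$ is
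\[
F=\sum_{u\ge0}\frac1{u!}\sum_{J=(c_1,\dots,c_u)}\ \sum_{(x_c)}\ \prod_{c\in J}\frac{\zeta_c^{x_c}}{j_c}\,t_{i_c}^{\ell_ch_c}.
\]
The inner sum is over those integers $x_c$ for which the packets $(\tau^ai_c,h_c,x_c)$, with $0\le a<j_c$, form a semi-stable label with $\chi=0$.

Permuting the $\ell_c$ columns of a cycle preserves $\chi$ and degrees. So the largest subset of minimal slope is a union of cycles, and semi-stability can be tested on such unions. Set
\[
W_{cc'}=\ell_c\ell_{c'}\omega_{cc'},\qquad y_c=\ell_cx_c-\tbinom{\ell_c}{2}\omega_{cc},
\]
where $\omega_{cc'}=\min(h_c,h_{c'})C_{i_c}\cdot C_{i_{c'}}$. The condition becomes $y\in\mathcal Z$. By \eqref{div}, the vector $y$ runs over $\mathbb Y$, we have $\zeta_c^{x_c}=\zeta_c^{y_c/\ell_c}$, and the hypothesis of Lemma \ref{lattice}(1) holds. The exponential formula now gives
\begin{equation}\label{logF}
\log F=\sum_{u\ge1}\frac1{u!}\sum_{J=(c_1,\dots,c_u)}\frac{z(J)\,T(J)}{\prod j_c\ell_c}\ \prod_{c\in J}t_{i_c}^{\ell_ch_c}.
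\end{equation}

\emph{The second series.} Its logarithm is
\[
\sum_{b\ge1}\frac1{br}\sum_{g\in G}\tr(g\tau^b\mid\sR')(t^b),
\]
where a component of $\pi^{-1}(C_i)$ has monomial $t_i^{e_i}$. Expand each trace in cycles $(j'_c,i'_c,h_c)$ of $g\tau^b$ on $X'$, as above. Now $\chi=1$, and semi-stability reads $y\in\mathcal Z+\delta$, where $\delta$ is the vector of normalized degrees. By Lemma \ref{lattice}(2), a tuple of $u$ cycles contributes $T'/(u!\prod j_c'^2)$ if $\gcd(j'_c)=1$, and nothing otherwise. Here $T'$ is the tree sum formed with the intersection numbers on $A'$.

Such a tuple lies over a tuple $J$ of cycles of $\tau$, with $j_c=bj'_c$ and the same monomial. Thus $J$ determines $b=\gcd(j_c)$ and the $j'_c$. By \eqref{div}, $T'=(b^2r)^{1-u}\,T(J)$.

The fiber of $X'$ over $i_c$ is a torsor under $\mu_r/\mu_{e_{i_c}}$, and $\bbL_{i_c}$ is the space of functions on it which transform by $g\mapsto g^{e_{i_c}}$. Hence $(g\tau^b)^{j'_c}$ fixes all $r/e_{i_c}$ points of this fiber if $g^{\ell_c/b}=\zeta_c$, and none otherwise. Let $G_J$ be the set of $g\in G$ satisfying this equation for every $c\in J$. The total contribution over $J$, apart from $1/u!$ and the monomial, is
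\[
\frac{|G_J|}{br}\,(b^2r)^{1-u}\,T(J)\prod_{c\in J}\frac{b^2}{j_c^2}\frac r{e_{i_c}}
=\frac{b\,|G_J|\,T(J)}{\prod j_c\ell_c}.
\]
Any $g\in\bbC^*$ solving these equations satisfies $g^{rj'_c}=1$ for all $c$, so it lies in $\mu_r$. The map $\xi\mapsto\xi^b$ therefore shows that $z(J)=b\,|G_J|$. We have recovered \eqref{logF}.
\end{proof}

\section{Ng\^o Strings}

\subsection{Ng\^o Strings for $\sK^\gamma$ and $\sN^\gamma$}

For a subvariety $Z\subset B$, let $\widetilde C$ be the normalization of the reduced curve underlying its general member. Let $g_Z$ be the sum of the genera of its components. Since $A$ has trivial canonical bundle, the standard bound for equigeneric families gives
\begin{equation}\label{severi}
\dim Z\le g_Z
\end{equation}
(see \cite{DS}). From now on, a string on $B$ means a complex $\mathscr I(Z,L)$ with $\dim Z=g_Z$ and $\Lambda_Z=H^1(\widetilde C)$.

\begin{lem}\label{strings}
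On each $B_m$, the complexes $\mathrm T(\sK^\gamma)$ and $\Sym(\sN^\gamma)$ are finite sums of strings and lie in degrees $\le0$. Their cohomology sheaves in degree $0$ are $\sR^\gamma$ and $\Sym((\pi_*\sR')^G)$, of Hodge type $(0,0)$.
\end{lem}
\begin{proof}
Twist \eqref{DHS} by $s^*\bbL_\gamma$, which is multiplicative, and push forward to $B$. By Proposition \ref{summary}, the left side of the first isomorphism then lies in degrees $\le0$, and its sheaf in degree $0$ is $\sR^\gamma$. The same bound holds for its summand $Rf_*(\mathscr B\otimes s^*\bbL_\gamma)$. So the terms involving some $j>0$ do not contribute in degree $0$, and the remaining ones form $\mathrm T(\sK^\gamma)$. The claims about cohomology sheaves follow for $\mathrm T(\sK^\gamma)$. For $\Sym(\sN^\gamma)$ they follow directly from Proposition \ref{summary}.

Let $P\to B_m$ be the relative Picard scheme of line bundles of multidegree zero. Such line bundles are stable, so $P$ is open in a moduli space of sheaves and is quasi-projective; compare \cite[\S3.3]{dCRS}. The Abelian part of a fiber is the Jacobian of $\widetilde C$, so \eqref{severi} is condition (b). Tensor product defines an action of $P$ on $M_m$. Suppose that $L$ fixes a polystable sheaf $\cF$. Taking the determinant of the pull-back of $\cF$ to $\widetilde C_i$ modulo torsion shows that $L|_{\widetilde C_i}$ is torsion of bounded order. Hence the stabilizers are affine.

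The action changes $s$ by the homomorphism $L\mapsto s(L)-s(\cO_C)$. So the identity component of $P\times_AA'$ acts on the \'etale cover $M_m\times_AA'$. Its Abelian parts are isogenous to those of $P$, and its Tate module is polarizable by quasi-projectivity \cite{AF}. Condition (c) was proved above, for each power of $\gamma$. We thus have a $G$-equivariant Ng\^o fibration, and $\sK^\gamma$ is a sum of strings. The same argument applies to $N_{\beta'}\to B'$.

Finally, let $\phi$ be an addition map $B^j\to B$ or the map $\pi\colon B'\to B$. Let $Z'$ be the support of a string, or of an external product of strings, and put $Z=\phi(Z')$. The natural map $\widetilde C'\to\widetilde C$ is finite and surjective. Hence
\[
g_{Z'}=\dim Z'=\dim Z\le g_Z\le g_{Z'}.
\]
All components have genus at least two, so $\widetilde C'\to\widetilde C$ is an isomorphism. Therefore $\Lambda_{Z'}=\phi^*\Lambda_Z$ and $\phi_*\mathscr I(Z',L)=\mathscr I(Z,\phi_*L)$. The groups $\mathfrak S_j$ and $G$ act on the latter through $\phi_*L$. So their invariants are again sums of strings.
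\end{proof}

\begin{prop}\label{endoscopy}
There is an isomorphism $\mathrm T(\sK^\gamma)\simeq\Sym(\sN^\gamma)$ of complexes of Hodge modules on $B$.
\end{prop}
\begin{proof}
Write both sides on $B_m$ as sums of strings $\mathscr I(Z,L)$ with $L$ simple, and cancel the common terms. Suppose that something remains, and let $Z$ be a maximal remaining support. Generically on $Z$, we have $\cH^0(\mathscr I(Z,L))=L$, and the other remaining strings vanish. By Lemma \ref{strings}, these $L$ have Hodge type $(0,0)$, so they are determined by their local systems. By Proposition \ref{topdegree}, the same $L$ occur on the two sides. This is a contradiction.
\end{proof}

\subsection{The Intersection Cohomology of $K_m$}

Let $\alpha$ be a character of finite order of $H_1(\hat A,\bbZ)$. For a pure complex $\mathscr C$ on $B_m$, let $\Psi_\alpha(\mathscr C)$ be the class of the bigraded Hodge structure
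\[
\bigoplus_{j,j'}H^{j'}\big(B_m,{}^{\mathfrak p}\cH^j(\mathscr C)\otimes d^*\bbL_\alpha\big).
\]
The operation $\Psi_\alpha$ commutes with convolution and with symmetric powers. Its values lie in a Grothendieck ring which is a domain, since Mumford--Tate groups are connected.

The group $A\times\hat A$ acts on each of our moduli spaces $M$, and $(d,s)$ is equivariant for an isogeny $A\times\hat A\to\hat A\times A$. If $\Gamma$ is its kernel and $K$ is the fiber over zero, then $M=(K\times A\times\hat A)/\Gamma$. So the local system of $\kappa=(\alpha,\gamma)$ contributes nothing unless $\kappa$ is trivial on the orbits. In that case $\kappa$ is a character of $\Gamma$, and
\begin{equation}\label{kunneth}
\Psi_\alpha\big(Rf_*(\bIC_M\otimes s^*\bbL_\gamma)\big)=\sG\cdot IH(K)_\kappa .
\end{equation}
Here $IH(K)_\kappa$ is the corresponding isotypic part, bigraded by the perverse filtration of the fibration of $K$ over the linear system, and $\sG$ is read through (S2).

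\begin{rmk}\label{bigrading}
Let $\dim K\ge4$. Then $H^2(K)\simeq v^\perp$ \cite{Yo,PR2}. Rationally, this is the sum of the primitive part of $H^2(A)$ and an algebraic hyperbolic plane containing the class $\eta$ pulled back from the linear system. Suppose that $\so(H^2(K)\oplus\bbU)$ acts on $IH(K)$, extending the Lefschetz operators and inducing the Hodge structure. This is the case for smooth $K$ \cite{LL,Ve}. The perverse filtration is the weight filtration of $L_\eta$ \cite[Proposition 5.2.4]{dCM2}. Hence, as in \cite{SY}, the bigraded Hodge structure $IH(K)$ is the specialization \textup{(S2)} of this representation.
\end{rmk}

\begin{lem}\label{smooth}
Each $\sk_n$ is a representation of $\Spin(9)$. Let $K'$ be the Albanese fiber of $N_{\beta'}$, and let $n=\beta'^2/2$. If $\kappa$ is a character of order $r'$ of its group $\Gamma$, then $H^*(K')_\kappa=\sk_{n/r'}$ under \textup{(S2)}.
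\end{lem}
\begin{proof}
For $n=1$, $K'$ is a point. For $n=2$ it is a Kummer $K3$ surface, with invariant part $U+1$ and one exceptional class for each $\kappa\neq1$. Let $n\ge3$. By \cite{Yo,PR1}, $N_{\beta'}$ is related to $A^{[n]}\times\hat A$ by deformations of the surface and Fourier--Mukai isomorphisms. These carry $(K',\Gamma)$ to the generalized Kummer variety with its translation group $A[n]$. By Remark \ref{bigrading}, it suffices to compute the $LLV$ character of the $\kappa$-part there.

Let $\bbL$ be a rank one local system of order $r'$ on a complex $2$-torus $A$, and let $\sigma\colon A^{[n]}\to A$ be the sum map. The Decomposition Theorem for the Hilbert--Chow morphism \cite{GS,dCM1,NW} gives an isomorphism of Hodge structures
\[
\bigoplus_nH^*(A^{[n]},\sigma^*\bbL)\,t^n=\Sym\Big(\bigoplus_{j\ge1}H^*(A,\bbL^j)\,t^j\Big)=\Sym\Big(\sH\sum_{j\geq1}t^{r'j}\Big).
\]
The coefficient of $t^n$ on the left is $\sH$ times the $\kappa$-part of the cohomology of the Kummer variety. So that part is $\sk_{n/r'}$ under (S1). A very general torus has Hodge group $SL_4$, so this determines the character, as in \cite[\S3]{GKLR}. The case $r'=1$ proves the first claim.
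\end{proof}

We regard $\alpha$ and $\gamma$ as elements of $H_1(A,\bbQ/\bbZ)$ and $H^1(A,\bbQ/\bbZ)$. Choose a basis in which $\theta=e_1^*\wedge e_2^*+k\,e_3^*\wedge e_4^*$, and put
\[
\kappa'=(\alpha_1,\alpha_2,\gamma_3,\gamma_4),\qquad\kappa''=(\gamma_1,\gamma_2,\alpha_3,\alpha_4).
\]
The pair $\kappa$ is trivial on the orbits in $M_m$ exactly when $m\theta(\alpha,\cdot)=0$ and $m\theta\wedge\gamma=0$. This says that $\kappa\in\Gamma(m,k)$. Also $\kappa'\cdot\kappa''=\gamma(\alpha)$ for any rational lifts.

\begin{prop}\label{isotypic}
For $\kappa\in\Gamma(m,k)$, we have $IH(K_m)_\kappa=\sI_{m/o(\kappa),\,o(\kappa)^2k/l(\kappa)}$ under \textup{(S2)}.
\end{prop}
\begin{proof}
We compute $\Psi_\alpha(\sN^\gamma)$ in class $\beta=m\theta$. By Lemma \ref{isogeny}, it vanishes unless $\beta\wedge\gamma=0$, in which case $\beta'=\pi^*\beta/r$ and $\beta'^2/2=m^2k/r$. The complex $\sN^\gamma$ is equivariant for $A=A'/G$. So its twisted cohomology also vanishes unless $d^*\bbL_\alpha$ is trivial on the $A$-orbits, that is, unless $\beta(\alpha,\cdot)=0$.

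Assume both conditions, so that $o(\kappa)\mid m$. Then $d^*\bbL_\alpha$ is $A$-equivariant. The action of $G$ on the twisted cohomology of $N_{\beta'}$ therefore extends to the connected group $A'$, and is trivial.

The pull-back of $d^*\bbL_\alpha$ to $B'$ is given by the composite $\alpha'$ of $\alpha$ with the norm map $\hat A'\to\hat A$. On lattices, $\alpha'$ is the class of $r\alpha$ in $H_1(A,\bbQ)/H_1(A',\bbZ)$. So $j\alpha'=0$ if and only if $jr\alpha$ and $jr\gamma(\alpha)$ are integral. Since $r$ is the order of $\gamma$, the order $r'$ of $\alpha'$ satisfies $rr'=l(\kappa)$. By \eqref{kunneth} and Lemma \ref{smooth}, the term of class $m\theta$ in $\Psi_\alpha(\sN^\gamma)$ is $\sG\,\sk_{m^2k/l(\kappa)}$.

Applying $\Psi_\alpha$ to Proposition \ref{endoscopy} now gives
\[
\Big(1-\sG\sum_{o(\kappa)\mid m}IH(K_m)_\kappa\,t^m\Big)^{-1}=\Sym\Big(\sG\sum_{o(\kappa)\mid m}\sk_{m^2k/l(\kappa)}\,t^m\Big).
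\]
This is \eqref{defI} in the variable $t^{o(\kappa)}$, with $k$ replaced by $o(\kappa)^2k/l(\kappa)$.
\end{proof}

The proof shows that $\sG\cdot IH(K_m)_\kappa$ lies in the tensor category generated by $H^1(A)$. Hence so does $IH(K_m)_\kappa$, which is a summand of it up to twist. Thus each $\sI_{m,k}$ is a character of the maximal torus. It is invariant under the Weyl group of $\Spin(9)$, because $\sG$ and the $\sk_n$ are. So it is a virtual representation of $\Spin(9)$.

\subsection{The Intersection Cohomology of $K_v$}\label{deform}

We use the following facts. For $m^2k\ge3$, the varieties $K_v$ of type $(m,k)$ are irreducible symplectic and are locally trivial deformations of one another \cite{PR1}. There is a Hodge isometry $H^2(K_v)\simeq v^\perp$ \cite{Yo,PR2}. Since $b_2=7$, the monodromy group has finite index in $O(H^2(K_v,\bbZ))$ \cite[Theorem 1.1]{BL}, so its Zariski closure contains $SO(H^2)$. Finally, a locally trivial K\"ahler family is topologically a fiber bundle \cite{AV} and has a simultaneous resolution \cite{BL}. The intersection cohomology of its fibers is thus a variation of pure Hodge structure \cite{Sa}.

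\begin{prop}\label{LLV}
Let $m^2k\geq3$, and let $Y$ be a compact K\"ahler locally trivial deformation of $K_m$. The Lefschetz operators of $H^2(Y)$ and their duals generate an action of $\so(H^2(Y)\oplus\bbU)$ on $IH(Y)$, and this action induces the Hodge structure.
\end{prop}
\begin{proof}
First let $Y=K_m$, with symplectic class $\sigma$. Let $\bh',\bh''$ act on a class of centered Hodge type $(p',p'')$ by $p'$ and $p''$, so that $\bh=\bh'+\bh''$. Let $\bh_B$ act by the degree $j'$ of the bigrading. By Proposition \ref{isotypic}, these operators have the eigenvalues of three elements of $\so(9)$ on a virtual representation. The elements giving $\bh'$ and $\bh_B$ are conjugate, since both have eigenvalues $1,1,-1,-1,0,\dots,0$ on $\bbC^9$. Hence $\tr\bh'^2=\tr\bh_B^2$.

By Hard Lefschetz on the linear system, the Jordan blocks of $L_\eta$ are centered at $0$ for $\bh_B$. The rank of $L_a^j$ is a constructible, monodromy invariant function of the nonzero isotropic class $a$, and is therefore constant; this is the argument of \cite[Proposition 1.4]{FSY}. So $L_\sigma$ has the same block sizes as $L_\eta$. A block of size $j$ centered at $c$ contributes $jc^2+j(j^2-1)/3$ to the trace of the square. The equality of traces thus forces every block of $L_\sigma$ to be centered at $0$ for $\bh'$.

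We obtain $\mathfrak{sl}_2$-triples $(L_\sigma,\bh',\Lambda_\sigma)$ and $(L_{\bar\sigma},\bh'',\Lambda_{\bar\sigma})$. They commute, by uniqueness of the third member of a triple. For a Lefschetz class $a$ with dual operator $\Lambda_a$, put $\Lambda'_a=\frac12(a,a)\Lambda_a$. This is a rational function of $a$, equivariant under monodromy. For $a,b$ in the plane $\langle\sigma,\bar\sigma\rangle$ and any $c\in H^2$, the two triples give
\[
\Lambda'_{a+b}=\Lambda'_a+\Lambda'_b,\qquad[\Lambda'_a,\Lambda'_b]=0,\qquad[L_a,\Lambda'_a]=\tfrac12(a,a)\bh,
\]
\[
[[L_a,\Lambda'_b],L_c]=L_{(a,b)c+(b,c)a-(a,c)b}.
\]
For the last identity with $c$ orthogonal to the plane, use that $L_c$ commutes with $\bh'-\bh''$. The monodromy translates of such pairs $(a,b)$ are Zariski dense, so the identities hold for all $a,b$.

The operator $[L_a,\Lambda'_b]-\frac12(a,b)\bh$ has degree zero and acts on the $L_c$ through a skew endomorphism of $H^2$. By uniqueness of dual operators, it acts in the same way on the $\Lambda'_c$. These are the defining relations of $\so(H^2\oplus\bbU)$. The action is rational, and $\bh'-\bh''$ belongs to $\so(H^2)$.

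The action depends only on the graded $H^2$-module $IH$, so it is locally constant in families. On a deformation, compare $\bh'-\bh''$ with the element of $\so(H^2)$ which gives the Hodge decomposition of $H^2$. Their difference commutes with $\bh$ and all $L_a$, hence with the whole Lie algebra. It is therefore semisimple with integer eigenvalues. It varies continuously and vanishes on $K_m$, so it vanishes everywhere.
\end{proof}

For $v^2=2$ or $4$, the variety $K_v$ is a point or a $K3$ surface. The remaining cases are as follows.

\begin{thm}\label{main}
Let $A$ be any Abelian surface. Let $v=mw$ be a Mukai vector with $w$ primitive, $w^2=2k$ and $v^2\ge6$, and fix a polarization which is general with respect to $v$.
\begin{enumerate}
\item For every compact K\"ahler locally trivial deformation $Y$ of $K_v$, the Hodge structure of $IH(Y)$ is induced by the action of $\so(H^2(Y)\oplus\bbU)$, and as a representation of $\so(9,\bbC)$,
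\[
IH(Y)=\bigoplus_{\kappa\in\Gamma(m,k)}\sI_{\,m/o(\kappa),\ o(\kappa)^2k/l(\kappa)} .
\]
\item For $Y=K_v$, the same formula holds as an identity of graded rational Hodge structures, with $U=H^{ev}(A,\bbQ)$ and $W=W'=H^{odd}(A,\bbQ)$ in \eqref{defk} and \eqref{defI}.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition \ref{LLV}, Remark \ref{bigrading} applies to $K_m$. Proposition \ref{isotypic} then determines the character of each $IH(K_m)_\kappa$. These are subrepresentations, since $\Gamma$ acts trivially on $H^2$. In particular the $\sI_{m,k}$ are genuine representations. Summing over $\kappa$ and deforming proves (1).

For (2), the Hodge group of $A$ fixes $v$, so it maps to $\Spin(v^\perp)$. By (1) and the isometry $H^2(K_v)\simeq v^\perp$, this map and the grading give the Hodge structure of $IH(K_v)$. Over $\bbC$, the quadratic space $v^\perp$ is equivariantly isometric to $H^2(A)\oplus\bbC$, since both are the transcendental part plus a trivial summand. So the map to $\Spin(9)$ is conjugate to the one in (S1). Rational representations of the Hodge group which are isomorphic over $\bbC$ are isomorphic over $\bbQ$. A polarization identifies $H^{odd}(\hat A,\bbQ)$ with $H^{odd}(A,\bbQ)$, and (2) follows.
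\end{proof}

\begin{cor}
Let $\sigma_3(n)=\sum_{j\mid n}j^3$. The Euler characteristic of $\sI_{m,k}$ is $\sum_{j\mid m}j^7\sigma_3(m^2k/j^2)$. The first two types without a symplectic resolution are the following.
\begin{center}
\begin{tabular}{|c|c|l|c|}
\hline
$(m,k)$ & $\dim K_v$ & $IH(K_v)$ & Euler characteristic\\ \hline
$(2,2)$ & $14$ & $\sI_{2,2}+15\,\sI_{2,1}+120\,\sk_4+2040\,\sk_2+1920$ & $33792$\\ \hline
$(3,1)$ & $16$ & $\sI_{3,1}+2240\,\sk_3+4320$ & $69984$\\ \hline
\end{tabular}
\end{center}
\end{cor}
\begin{proof}
The signed characters of $\sH$ and $\sG$ are products of $4$ and $8$ factors of the form $\mu^{-1/2}-\mu^{1/2}$. The $j$-th Adams operation multiplies their leading terms at the identity by $j^4$ and $j^8$. Take logarithms in \eqref{defk} and \eqref{defI}, divide by $\sH$ and $\sG$ respectively, and evaluate at the identity. This gives $\sigma_3(n)$ for $\sk_n$, and then the stated value for $\sI_{m,k}$. The table follows by sorting $\Gamma(m,k)$ according to $o(\kappa)$ and $l(\kappa)$.
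\end{proof}

\begin{rmk}
For $m=1$, Theorem \ref{main} is the formula of \cite{GS}. For $(m,k)=(2,1)$, the nonzero elements of $\Gamma(2,1)$ consist of $135$ with $l=2$ and $120$ with $l=4$. Also $\sI_{2,1}=\sk_4-\sG^{odd}$. The symplectic resolution $\widetilde K_v$ adds $\sG^{ev}+256$ to $IH(K_v)$ \cite{Wu}, and a Kummer type sixfold $N$ has cohomology $\sk_4+15\,\sk_2+240$. Hence
\[
H^*(\widetilde K_v)=H^*(N)+\sG^{ev}-\sG^{odd}+120\,U+256 .
\]
This is the identity from which the main theorem of \cite{Wu} is read off.
\end{rmk}

\end{document}
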